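# Rigidity and Stability of the q-Canonical Commutation Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A_H(q)$, $|q|<1$, be the C\*-algebra of the $q$-commutation relations over a Hilbert space $H$ in the Fock representation. We show that an isomorphism between two such algebras which respects the subalgebra of a single proper, infinite dimensional subspace preserves $q$. For $q\ne0$ it is a Bogoliubov transformation, up to an inner automorphism. We also show that $\mathcal A_H(q)$ is locally Lipschitz in $q$ for the Kadison–Kastler metric, uniformly in $H$. It follows that the algebra is independent of $q$ if and only if $H$ is separable. On a separable space, a quasi-free dynamics is independent of $q$ if and only if it has pure point spectrum. For nonseparable $H$ we obtain a Kadison–Kastler continuous path of pairwise non-isomorphic simple nuclear C\*-algebras, whose outer automorphism group for $q\neq0$ is the unitary group of $H$.

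## 1. Introduction

The relations
$$a(f)a^\dagger(g)=\langle f,g\rangle 1+q\,a^\dagger(g)a(f),\qquad f,g\in H,\quad -1<q<1, \tag{1}$$
were proposed by Greenberg [Gre] as a particle statistics, and by Bożejko and Speicher [BS1] as a model of quantum noise. At $q=0$ they are the relations of Cuntz [Cun]. In each of these settings one wants to know whether the parameter is intrinsic, or only reflects a choice of generators.

For finitely many generators the C\*-algebraic results point to the second alternative. The algebra was identified with the Cuntz–Toeplitz algebra for small $|q|$ in [JSW, DN]. Jørgensen and Werner [JW] proposed a precise form of this identification for all $q$, their Conjecture C. After work of Kennedy and Nica [KN], Kuzmin [Kuz] proved that in the Fock representation an isomorphism exists for all $|q|<1$. Infinitely many generators, which are needed for both fields and noises, are set aside in [JW] as a separate problem.

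We solve that problem here. Our main result, Theorem 3, says that one inclusion $\mathcal A_{H_0}(q)\subsetneq\mathcal A_H(q)$ with $\dim H_0=\infty$ determines $q$. For $q\ne0$ it also determines the space of creation operators, up to conjugation by a unitary of the smaller algebra. This holds even for separable $H$, where both algebras are isomorphic to $\mathcal O_\infty$. Section 4 proves a complementary stability theorem, with constants independent of the dimension. In Section 5 the two results are combined to decide exactly when the algebra, or a quasi-free group action on it, depends on $q$. There we also show that the $q$-noises are pairwise non-isomorphic.

The closest earlier rigidity results concern the algebras generated by the field operators $a(f)+a^\dagger(f)$, with $f$ in an infinite dimensional real space. These were distinguished from the case $q=0$ in [BCKW, Cas], and from each other by Ding and Yang [DY]; see also [Iso]. The arguments of [BCKW, Cas, DY] use the Akemann–Ostrand property of non-amenable algebras, whereas our algebras are nuclear. As in [DY], we read off $q$ from a norm bound for a multiplication map, applied in both directions. The use of an orthonormal sequence in Lemma 2 goes back to [BKS].

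We do not settle Conjecture C in its literal form, which prescribes the isomorphism by a polar decomposition.

## 2. q-relations and Fock space

Throughout, $0<r<1$ is arbitrary and $|p|,|q|\le r$. The letter $C$ denotes constants depending only on $r$. Scalar products are linear in the second argument.

A permutation $\sigma\in S_n$ maps $f_1\otimes\cdots\otimes f_n$ to $f_{\sigma(1)}\otimes\cdots\otimes f_{\sigma(n)}$. For $\Sigma\subset S_n$ put $[\Sigma]=\sum_{\sigma\in\Sigma}q^{\operatorname{inv}\sigma}\sigma$. The element $P_n=[S_n]$ of the group algebra is positive and invertible [BS1, Zag]. Let $\mathcal F_n(H)$ be $H^{\otimes n}$ with the scalar product $\langle\cdot,P_n\cdot\rangle$. The Fock space is $\mathcal F(H)=\bigoplus_n\mathcal F_n(H)$, with vacuum $\Omega$ and vacuum state $\omega$.

For $\alpha\in H^{\otimes n}$ put $a^\dagger(\alpha)\eta=\alpha\otimes\eta$ and $a(\alpha)=a^\dagger(\alpha)^*$. Let $\ell(\alpha)^*$ denote contraction of the first $n$ factors with $\alpha$ in the *undeformed* scalar product. Then
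$$a(f)=\sum_{k\ge0}q^k\,1^{\otimes k}\otimes\ell(f)^*. \tag{2}$$
These operators satisfy (1), and $\mathcal A_H(q)$ is the unital C\*-algebra they generate. The Wick monomials $a^\dagger(\alpha)a(\beta)$, with $\alpha,\beta$ elementary tensors, span a dense subspace.

**1 Lemma.** *The concatenation $\mathcal F_n\otimes\mathcal F_m\to\mathcal F_{n+m}$ and its inverse have norm at most $C$, for all $n,m$ and $H$.*

The first bound is well known, and so is the second for $n=1$ [DN, Boż]. For general $n$ we use a variant of the Euler–Solomon formula employed in [BS2].

**Proof.** Write $R_{n_1,\dots,n_s}=[\Sigma]$, where $\Sigma$ consists of the permutations increasing on consecutive blocks of the given lengths. This is the adjoint of the corresponding concatenation. The squared norm of the twofold concatenation is therefore the spectral radius of $R_{n,m}$, which is at most $\sum_{\sigma\in\Sigma}r^{\operatorname{inv}\sigma}\le\prod_{k\ge1}(1-r^k)^{-1}$.

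Let $d_{n,m}$ be the norm of the inverse, with $n,m\ge1$. For $1\le j\le n$ and $1\le k\le m$, consider blocks of lengths $n-j$, $j+k$, $m-k$. Let $\Sigma_{jk}$ consist of the permutations decreasing on the middle block and increasing on the other two.

A permutation lies in $\Sigma_{jk}$ exactly when $n$ is a descent, its descents below $n$ are the last $j-1$ or $j$ available positions, and its descents above $n$ are the first $k-1$ or $k$ available positions. So the alternating sum of the indicator functions telescopes to the indicator of the descent set $\{n\}$, and
$$1=R_{n,m}-\sum_{j,k}(-1)^{j+k}[\Sigma_{jk}].$$
Now $[\Sigma_{jk}]$ is $q^{\binom{j+k}2}R_{n-j,j+k,m-k}$ followed by reversal of the middle block, which is unitary on $\mathcal F_{j+k}$. Splitting that block and joining its two parts to the outer blocks gives
$$d_{n,m}\le C+C\sum_{j\le n,\ k\le m}r^{\binom{j+k}2}d_{j,k}.$$
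Choose $s$ so that the coefficients with $j+k>s$ add up to at most $1/2$. The remaining $d_{j,k}$ are bounded, since $P_1,\dots,P_s$ are invertible and continuous in $q$. Thus the finite number $d=\max_{n+m\le N}d_{n,m}$ satisfies $d\le C+d/2$, for every $N$. ∎

In particular $\ell(\alpha)^*$ is bounded, and $\|1^{\otimes n}\otimes x\|\le C\|x\|$ for every operator $x$ on $\mathcal F(H)$. For an orthonormal basis $(e_i)$ we also get
$$C^{-1}\bigl(1-|\Omega\rangle\langle\Omega|\bigr)\le\sum_i a^\dagger(e_i)a(e_i)\le C. \tag{3}$$
Hence only the multiples of $\Omega$ are killed by all $a(f)$, and $\omega$ is pure.

Let $H_0\subset H$ be a closed subspace, and let $\mathcal N\subset\mathcal F(H)$ be the joint kernel of the $a(f)$, $f\in H_0$. Concatenation
$$\mathcal F(H_0)\otimes\mathcal N\to\mathcal F(H) \tag{4}$$
is isometric by (1). It is onto by induction on the degree, since $\mathcal N^\perp=H_0\otimes\mathcal F(H)$. It carries $a(f)\otimes1$ to $a(f)$, so $\mathcal A_{H_0}(q)\subset\mathcal A_H(q)$ canonically. Every isometry $U:H\to K$ therefore induces a *Bogoliubov* embedding $\gamma_U:a^\dagger(f)\mapsto a^\dagger(Uf)$.

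Compression to $\mathcal F(H_0)$ defines a conditional expectation $E$ onto $\mathcal A_{H_0}(q)$. It kills every Wick monomial containing a letter from $H_0^\perp$.

For $|t|\le1$ let $Jf=tf\oplus\sqrt{1-t^2}f$, and let $\Gamma_t$ be $\gamma_J$ followed by compression to $\mathcal F(H\oplus0)$. This unital completely positive map multiplies a Wick monomial with $n$ letters by $t^n$. The same construction, applied only to $H_0^\perp$, gives an $\mathcal A_{H_0}(q)$-bimodule map $\Theta_t$ which counts only the letters from $H_0^\perp$.

**2 Lemma.** *Let $x\in\mathcal A_H(q)$.*

1. $\|\Gamma_t(x)-\omega(x)1\|\le C|t|\,\|x\|$.
2. *If $(e_j)$ is an orthonormal sequence, then $a(e_j)\,x\,a^\dagger(e_j)\to\Gamma_q(x)$ strongly.*
3. *If $\dim H=\infty$, then $\mathcal A_H(q)$ is simple and purely infinite.*

**Proof.** (1) Let $\Pi$ project $\mathcal F(H\oplus H)$ onto the joint kernel of the $a(Jf)$. Then $\Pi\gamma_J(x)\Pi=\omega(x)\Pi$. Equations (3) and (4) give $1-\Pi\le C\sum_ia^\dagger(Je_i)a(Je_i)$. The compression of this sum to $\mathcal F(H\oplus0)$ is at most $Ct^2$. Hence $1-\Pi$ has norm at most $C|t|$ on that subspace.

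(2) For $x=a^\dagger(\alpha)a(\beta)$ with $n$ letters, the expression differs from $q^na^\dagger(\alpha)a(e_j)a^\dagger(e_j)a(\beta)$ by a norm null sequence. By equation (3), $a(e_j)\to0$ strongly, so $a(e_j)a^\dagger(e_j)\to1$ strongly.

(3) Let $x$ be a polynomial, and let $e$ be a unit vector orthogonal to its letters. Then $a(e)^n(x-\omega(x))a^\dagger(e)^n\to0$ in norm. By Lemma 1, $a(e)^na^\dagger(e)^n\ge C^{-1}$. So for every $x$ there are isometries $v$ in the algebra with $v^*xv$ arbitrarily close to $\omega(x)1$. Given $y\neq0$, choose $z$ with $\|yz\Omega\|=1$. Then some $v^*z^*y^*yzv$ is invertible. ∎

Simplicity is already recorded in [JW]. For $\dim H=\infty$ it identifies $\mathcal A_H(q)$ with the $q$-Cuntz algebra of that paper, the quotient of the universal algebra $\mathcal E_H(q)$ of (1) by its largest proper ideal [JW, Proposition 7].

## 3. Coherent elements and rigidity

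**3 Theorem.** *Let $H_0\subsetneq H$ and $K_0\subsetneq K$ be closed infinite dimensional subspaces. Let $\theta:\mathcal A_H(q)\to\mathcal A_K(p)$ be an isomorphism mapping $\mathcal A_{H_0}(q)$ onto $\mathcal A_{K_0}(p)$. Then $p=q$. If $q\ne0$, then*
$$\theta\bigl(a^\dagger(f)\bigr)=u\,a^\dagger(Uf)\,u^*,\qquad f\in H,$$
*for a unitary $u\in\mathcal A_{K_0}(q)$ and a unitary $U:H\to K$ with $UH_0=K_0$. This equation determines $U$, and it determines $u$ up to a phase among all unitaries of $\mathcal A_K(q)$.*

The description of $\theta$ fails at $q=0$. There one may fix $\mathcal A_{H_0}(0)$ and multiply all $a^\dagger(h)$, $h\perp H_0$, on the right by any one unitary of $\mathcal A_{H_0}(0)$.

Put $A=\mathcal A_H(q)$, $A_0=\mathcal A_{H_0}(q)$ and $H_1=H\ominus H_0$. Fix an orthonormal sequence $(e_j)$ in $H_0$. Let $\mathcal X$ be the Hilbert $A_0$-module obtained from $A$ with the scalar product $\langle x,y\rangle=E(x^*y)$. It carries a left action of $A$.

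Concretely, $\mathcal X$ is the norm closure of the restrictions of elements of $A$ to $\mathcal F(H_0)$, and $\langle x,y\rangle=x^*y$. We have $\mathcal X=\bigoplus_{n\ge0}\mathcal X_n$, where $\mathcal X_n$ consists of the operators whose range contains exactly $n$ letters from $H_1$. These are the spectral subspaces of the gauge automorphisms $\gamma_{1\oplus z}$, $|z|=1$. The space $\mathcal X_1$ is the closed span of the elements $a^\dagger(\alpha)a^\dagger(h)y$, with $\alpha$ a tensor over $H_0$, $h\in H_1$ and $y\in A_0$.

We call an element $x$ of $A$ or $\mathcal X$ *coherent* if
$$a(f)\,x=q\,x\,a(f)\qquad\text{for all }f\in H_0.$$
This is the eigenvalue equation for the coherent states of [JW], with operators in place of the eigenvalues.

The map $\Gamma_t$ commutes with $E$, so the Schwarz inequality makes it a contraction on $\mathcal X$. Lemma 2(2) extends to $\mathcal X$ by continuity.

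**4 Lemma.** *Let $q\ne0$, and let $x\in A$ or $x\in\mathcal X$.*

1. *If $\Gamma_q(x)=qx$, then $x=a^\dagger(g)+a(g')$ for some vectors $g,g'$.*
2. *The element $x$ is coherent if and only if $x=a^\dagger(h)$ with $h\in H_1$.*

**Proof.** (1) For homogeneous tensors $\eta,\eta'$, the function $\varphi(t)=\langle\eta,\Gamma_t(x)\eta'\rangle$ is a polynomial of degree at most $\deg\eta+\deg\eta'$. Its linear coefficient is $\langle\eta,(a^\dagger(g)+a(g'))\eta'\rangle$, where $g$ and $g'$ are the one-particle components of $x\Omega$ and $x^*\Omega$. Both statements hold for Wick monomials and pass to sums and limits. The hypothesis gives $\varphi(qt)=q\varphi(t)$, so only the linear term survives. Now put $t=1$. Note that $g'\in H_0$ when $x\in\mathcal X$.

(2) If $x$ is coherent, Lemma 2(2) gives $\Gamma_q(x)=qx$, so part (1) applies. Evaluating the coherence equation on $\Omega$ gives $g\perp H_0$. The adjoint of what remains, evaluated on $\Omega$, reads $g'\otimes f=qf\otimes g'$. Hence $g'=0$. The converse follows from the relations. ∎

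We now use $\theta$ to identify the two inclusions. Thus $A$ has a second system of generators $b(k)$, $k\in K=K_0\oplus K_1$, with parameter $p$. The objects belonging to this system are written $E'$, $\Gamma'_t$ and $\omega'$. Every statement proved about the two systems also holds with their roles exchanged.

**5 Lemma.**

1. *$E'=E$. Hence both systems define the same module $\mathcal X$.*
2. *If $q\ne0$, then $p\ne0$.*
3. *Let $q\neq0$. The two systems have the same gauge automorphisms. There are unit vectors $h\in H_1$ and $k\in K_1$ such that $\xi_0=a^\dagger(h)$ and $\xi=b^\dagger(k)$ generate the same closed $A_0$-bimodule $\mathcal Y\subset\mathcal X_1$.*

**Proof.** (1) Let $h\in H_1$ and $x=E'(a^\dagger(h)a(h))\ge0$. For $\alpha\in H_0^{\otimes n}$,
$$a(\alpha)\,x\,a^\dagger(\alpha)=q^{2n}E'\bigl(a^\dagger(h)a(\alpha)a^\dagger(\alpha)a(h)\bigr)\le Cq^{2n}\|\alpha\|^2x.$$
Thus $\langle\alpha,x\alpha\rangle\le Cq^{2n}\|\alpha\|^2\omega(x)$. The vector states of $e_j^{\otimes n}$ converge to $\omega$ as $j\to\infty$, so $\omega(x)\le Cq^{2n}\omega(x)$ for all $n$. Therefore $\omega(x)=0$, and the same inequality gives $x=0$.

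By the Schwarz inequality, $E'(y\,a(h)z)=0$ for $y\in A$ and $z\in A_0$. A Wick monomial with letters in $H_0\cup H_1$ either lies in $A_0$, or it or its adjoint has this form. Hence $E'=E$.

(2) Suppose $p=0$. Then $b(k)zb^\dagger(k')=\langle k,k'\rangle\omega'(z)1$ for $z\in A_0$ and $k,k'\in K_1$. The elements $xb^\dagger(k)y$, with $x\in A_0$, $k\in K_1$ and $y\in A$, span a dense subspace of $\mathcal X\ominus A_0$. Every bounded functional on $A_0$ tends to zero on the sequence $a^\dagger(e_j)$. Hence $\|\langle\zeta,a^\dagger(e_j)\zeta\rangle\|\to0$ for all $\zeta\in\mathcal X\ominus A_0$. For $\zeta=a^\dagger(h)$, with $h\in H_1$ a unit vector, this scalar product is $qa^\dagger(e_j)$. So $q=0$.

(3) An automorphism of $A$ fixing $A_0$ pointwise preserves the coherent elements. By Lemma 4 and the relations, it equals $\gamma_{1\oplus U}$ for a unitary $U$ of $H_1$. The center of this group of automorphisms is the gauge circle, in either description. The two gauge actions therefore agree up to a continuous automorphism $z\mapsto z^{\pm1}$ of the circle. The sign is positive, since $b^\dagger(K_1)$ is nonzero in $\mathcal X$, which has no negative spectral subspaces. In particular, both systems define the same $\mathcal X_1$.

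Each closed subspace of $H_1$ generates an orthogonally complemented sub-bimodule of $\mathcal X_1$. Conversely, the projection onto such a sub-bimodule is a bimodule map, so by Lemma 4 it restricts to an orthogonal projection of $a^\dagger(H_1)\cong H_1$. Thus the minimal complemented sub-bimodules are exactly those generated by lines in $H_1$. They are equally those generated by lines in $K_1$. ∎

For the rest of this section let $q\ne0$, and fix $h$, $k$, $\xi_0$, $\xi$ and $\mathcal Y$ as in Lemma 5. The next step is modelled on Kostant's characterization of highest weight vectors by their tensor squares.

Take two copies $H_1',H_1''$ of $H_1$. For $x\in A$ let $x',x''$ be the corresponding operators on $\mathcal F(H_0\oplus H_1'\oplus H_1'')$. The compression of $x'$ to $\mathcal F(H_0\oplus H_1'')$ is $E(x)$. Hence $x\otimes y\mapsto x'y''$ realizes $\mathcal X\otimes_{A_0}\mathcal X$ isometrically by operators with domain $\mathcal F(H_0)$.

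Elements of $\mathcal Y\otimes\mathcal Y$ have their range in the closed span $\mathcal G$ of the words
$$\alpha\otimes h'\otimes\beta\otimes h''\otimes\eta,$$
where $\alpha,\beta,\eta$ are tensors over $H_0$. Let $\mathcal G_0\subset\mathcal G$ be the closed span of the words with $\beta$ empty. It is invariant under $A_0$.

**6 Lemma.** *We have $p=q$, and the range of $\xi\otimes\xi$ lies in $\mathcal G_0$.*

We need the following facts. Let $T$ be a self-adjoint contraction on $\mathbb C^d\otimes\mathbb C^d$ satisfying the braid relation. Then the associated deformed Fock scalar product is positive semidefinite [BS2]. Its null space is the two-sided ideal of the tensor algebra generated by $\ker(1+T)$ [JPS, Theorem 2]. For $T(f_i\otimes f_j)=q_{ij}f_j\otimes f_i$ on an orthonormal basis, this scalar product weights each inversion by the $q_{ij}$ of its two letters.

**Proof.** Let $\mu$ erase the primes. On words containing one letter from each copy of $H_1$ it is bounded, being twice the operator induced by the contraction $(f,g',g'')\mapsto f+(g'+g'')/\sqrt2$. We first show that
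$$b^\dagger(k)\,\xi=\mu(\xi\otimes\xi). \tag{5}$$

The element $\Theta_t(b^\dagger(k))$ is coherent for the second system, so it equals $b^\dagger(k_t)$ for some $k_t\in K_1$. Since $\Theta_t$ acts as $t$ on $\mathcal X_1$, we get $k_t=tk$. Approximate $b^\dagger(k)$ by Wick polynomials $x_m$ in the first system, of gauge degree one. On $\mathcal X_0\oplus\mathcal X_1$ we have $\Theta_t(x_m)=ty_m+t^3z_m$. Here $y_m$ collects the terms with one creator and no annihilator from $H_1$, and $z_m$ those with two creators and one annihilator. Comparing $t=1$ with $t=1/2$ shows that $y_m\to b^\dagger(k)$ on $\mathcal X_0\oplus\mathcal X_1$. Since $y_m\xi=\mu(y_m\otimes\xi)$, equation (5) follows.

Let $\tau$ exchange $h'$ and $h''$. In the scalar product of two words, each containing two letters $h$, these letters are matched either in order or crosswise. Hence
$$\|\mu\zeta\|^2=\|\zeta\|^2+\langle\zeta,\tau\zeta\rangle,\qquad\zeta\in\mathcal G. \tag{6}$$

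Fix an orthonormal basis of $H_0$. Words with different multisets of letters are orthogonal, and $\tau$ preserves these multisets. In the following estimate we may therefore treat one multiset at a time. Put $q_{ij}=1$ for the pair of distinct letters $h',h''$, and $q_{ij}=q$ otherwise. In the resulting scalar product, $\zeta\pm\tau\zeta$ has squared length
$$2\|\zeta\|^2\pm2q^{-1}\langle\zeta,\tau\zeta\rangle.$$
Thus $|\langle\zeta,\tau\zeta\rangle|\le|q|\,\|\zeta\|^2$. The null vectors for our multiset are the combinations of words
$$\alpha\otimes(h'\otimes h''-h''\otimes h')\otimes\eta,$$
and these are odd under $\tau$. So equality in the estimate forces $\zeta\in\mathcal G_0$ and $\langle\zeta,\tau\zeta\rangle=q\|\zeta\|^2$.

Now take $\zeta=(\xi\otimes\xi)\eta$ for a unit vector $\eta\in\mathcal F(H_0)$. Then $\|\zeta\|=1$. Since $E(b(k)^2b^\dagger(k)^2)=(1+p)1$, equations (5) and (6) give $\langle\zeta,\tau\zeta\rangle=p$. Hence $|p|\le|q|$. By symmetry $|p|=|q|$, and we are in the case of equality. ∎

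**7 Lemma.** *There are an isometry $v\in A_0$ and a phase $\lambda$ with $v\xi=\lambda\xi_0v$.*

**Proof.** For a homogeneous tensor $\alpha$ over $H_0$ and $\zeta\in\mathcal Y$, put $\epsilon_\alpha(\zeta)=\ell(\alpha\otimes h)^*\zeta$. This bounded map sends $a^\dagger(\beta)\xi_0y$ to $y$ times the undeformed scalar product of $\alpha$ and $\beta$. It therefore takes values in $A_0$. On the same elements one checks that
$$\ell(\alpha\otimes h')^*(\zeta\otimes\xi)=\epsilon_\alpha(\zeta)\,\xi,$$
where $h''$ is read as $h$.

Suppose $\zeta\otimes\xi$ has its range in $\mathcal G_0$. Then $\zeta_1=\epsilon_\alpha(\zeta)\xi$ has its range in $h\otimes\mathcal F(H_0)$, so $\zeta_1=\xi_0\epsilon_\Omega(\zeta_1)$. In other words, $\epsilon_\alpha(\zeta)$ belongs to the closed subspace
$$D=\{x\in A_0\mid x\xi\in\xi_0A_0\}.$$
By Lemma 6, all $\epsilon_\alpha(\xi)$ lie in $D$.

Define the contraction $Lx=\langle\xi_0,x\xi\rangle$, so that $x\xi=\xi_0Lx$ for $x\in D$. For such $x$, the operator $x\xi\otimes\xi$ also has its range in $\mathcal G_0$. Hence $Lx=\epsilon_\Omega(x\xi)\in D$.

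On $A_0$ we have $\langle\xi_0,z\xi_0\rangle=\Gamma_q(z)$ and $\langle\xi,z\xi\rangle=\Gamma'_q(z)$. By induction,
$$\Gamma'_{q^n}(x^*zx)=(L^nx)^*\,\Gamma_{q^n}(z)\,L^nx,\qquad x\in D,\ z\in A_0. \tag{7}$$
Letting $n\to\infty$ and using Lemma 2(1), we obtain
$$\omega'(x^*zx)=\omega(z)\,\omega'(x^*x). \tag{8}$$

By (4), the map $z\mapsto\xi^*z\xi=\Gamma_q'(z)$ is normal in the representation of $A_0$ on $\mathcal F(H_0)$. The states $\omega\circ\Gamma'_{q^n}$ are therefore normal, and so is their norm limit $\omega'$. Being pure, $\omega'$ is given on $A_0$ by a unit vector $\Omega'\in\mathcal F(H_0)$.

Equation (8) with $z=a^\dagger(f)a(f)$ shows that $D\Omega'\subset\mathbb C\Omega$. Since $\xi\Omega'\ne0$, some $\epsilon_\alpha(\xi)\Omega'$ is nonzero. We can thus choose $x\in D$ with $x\Omega'=\Omega$. Then $(Lx)\Omega'=\lambda\Omega$ for some $\lambda$, and (7) gives $|\lambda|^2=\omega'(\Gamma'_q(x^*x))=1$.

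The element $y=Lx-\lambda x\in D$ satisfies $\omega'(y^*y)=0$. Hence
$$\|L^ny\|^2=\|\Gamma'_{q^n}(y^*y)\|\le C|q|^n\|y\|^2.$$
So $\lambda^{-n}L^nx$ converges in norm to some $v\in D$ with $Lv=\lambda v$. Finally, $v^*v=\lim_n\Gamma'_{q^n}(x^*x)=1$. ∎

**Proof of Theorem 3.** Lemmas 5(2) and 6 give $p=q$. Let $q\neq0$. By Lemma 7 and symmetry, there are isometries $v,w\in A_0$ and phases $\lambda,\lambda'$ with
$$v\xi=\lambda\xi_0v,\qquad w\xi_0=\lambda'\xi w.$$
Then $\Gamma_q(vw)=\lambda\lambda'vw$. Iterating and using Lemma 2(1), we see that $vw$ is a scalar. Hence $v$ is unitary, and $v\xi v^*=\lambda\xi_0$.

For $f\in K_0$, the element $x=vb(f)v^*\in A_0$ now satisfies $x\xi_0=q\xi_0x$. Thus $\Gamma_q(x)=qx$, and Lemma 4(1) gives $x=a^\dagger(g)+a(g')$ with $g,g'\in H_0$. Evaluating $x\xi_0=q\xi_0x$ on $\Omega$ gives $g\otimes h=qh\otimes g$, so $g=0$. Together with the symmetric statement, this shows that
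$$vb^\dagger(K_0)v^*=a^\dagger(H_0).$$
The systems $vb(\cdot)v^*$ and $a(\cdot)$ therefore have the same coherent elements in $A$. That is, $vb^\dagger(K_1)v^*=a^\dagger(H_1)$. Hence $a^\dagger(f)=vb^\dagger(Uf)v^*$ for a linear bijection $U:H\to K$, which is unitary by (1).

For uniqueness, suppose $\operatorname{Ad}(u)\circ\gamma_U=\mathrm{id}$. Then $u\Omega$ is killed by all $a(f)$, so $|\omega(u)|=1$. Moreover,
$$a(e_j)\,u\,a^\dagger(e_j)=\langle e_j,U^*e_j\rangle u+q\,a^\dagger(U^*e_j)a(e_j)u.$$
By Lemma 2(2), $\Gamma_q(u)$ is a multiple of $u$. Applying $\omega$ shows that $\Gamma_q(u)=u$. So $u$ is a scalar by Lemma 2(1), and $U=1$. ∎

## 4. Uniform stability

The operator $\rho$ of Conjecture C is defined by the sum in (3), which does not converge in norm when $\dim H=\infty$. We now prove a form of stability that holds in every dimension. The Kadison–Kastler distance $d$ between two C\*-algebras on one Hilbert space is the Hausdorff distance between their unit balls.

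We identify the Fock spaces for different $q$ by parallel transport, as in adiabatic perturbation theory. A dot denotes $d/dq$, taken in each degree separately. Put $P=\bigoplus_nP_n$ and $\kappa=P^{-1}\dot P$, and define $V=V_q$ by
$$\dot V=\tfrac12V\kappa,\qquad V_0=1.$$
With undeformed adjoints, both $V^*V$ and $P$ solve $\dot X=\frac12(\kappa^*X+X\kappa)$, so they are equal. Thus $V_q$ is unitary from the $q$-Fock space onto the undeformed one. In degree $n$ it is an element of the group algebra of $S_n$, independent of $H$. Put $\mathcal B_H(q)=V_q\mathcal A_H(q)V_q^{-1}$.

**8 Theorem.** *Let $H$ be any Hilbert space, and let $F\subset H$ be finite dimensional.*

1. $\mathcal B_F(q)=\mathcal A_F(0)$.
2. *The embeddings $\pi_q:\mathcal A_F(0)=\mathcal B_F(q)\to\mathcal B_H(q)$ induced by $F\subset H$ satisfy $\|\pi_p-\pi_q\|\le C|p-q|$.*
3. $d\bigl(\mathcal B_H(p),\mathcal B_H(q)\bigr)\le C|p-q|$.

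Part (1) is an explicit version of Kuzmin's theorem [Kuz], which we need for the other two parts. The point is that $C$ depends on neither $F$ nor $H$.

Differentiating (2), we find
$$\dot a(f)=\sum_{n\ge1}q^{n-1}\,1^{\otimes n}\otimes a(f). \tag{9}$$
By Lemma 1 it follows that $\sum_i\|\dot a(e_i)\eta\|^2\le C\|\eta\|^2$ for every orthonormal family $(e_i)$.

For the next Lemma let $H$ be finite dimensional, and let $(e_i)$ be an orthonormal basis of $F$. Let $\mathcal N_q\subset\mathcal F(H)$ be the joint kernel of the $a(e_i)$, and let $\Pi$ be the orthogonal projection onto it. The kernel $F\otimes\mathcal F(H)$ of $\Pi$ is independent of $q$. Hence $\Pi$ maps
$$\mathcal N_0=\mathbb C\Omega\oplus\bigl(F^\perp\otimes\mathcal F(H)\bigr)$$
bijectively onto $\mathcal N_q$.

By (4), the map $S(\alpha\otimes v)=\alpha\otimes\Pi v$ is a bijection $\mathcal F(F)\otimes\mathcal N_0\to\mathcal F(H)$ in each degree. The embedding of $\mathcal A_F(q)$ is $x\mapsto S(x\otimes1)S^{-1}$. Since $\dot\Pi$ vanishes on $\ker\Pi$, the operator $M=\dot SS^{-1}$ is given by
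$$M(\alpha\otimes w)=\alpha\otimes\dot\Pi w,\qquad\alpha\in F^{\otimes n},\ w\in\mathcal N_q.$$

**9 Lemma.** *On the $q$-Fock space, $\|M\|\le C$.*

**Proof.** Let $Q_k$ be the orthogonal projection onto $F^{\otimes k}\otimes\mathcal N_q$. For fixed $k$, the operator $\alpha\otimes w\mapsto\alpha\otimes Q_k\dot\Pi w$ maps the range of $Q_n$ into that of $Q_{n+k}$. Its norm is therefore at most $C\|Q_k\dot\Pi\Pi\|$. So it suffices to prove
$$\|Q_k\dot\Pi w\|\le Cr^k\|w\|,\qquad w\in\mathcal N_q. \tag{10}$$

Let $J_k$ be the adjoint of the concatenation $\mathcal F_k(F)\otimes\mathcal F(H)\to\mathcal F(H)$. Then $\|J_k\|\le C$ and $\|Q_kv\|\le\|J_kv\|$. For $g\perp F$ we have $J_ka^\dagger(g)=q^k(1\otimes a^\dagger(g))J_k$. Every $v\in\mathcal N_0$ is a multiple of $\Omega$ plus $\sum_lg_l\otimes v_l$, with $(g_l)$ an orthonormal basis of $F^\perp$ and $\sum_l\|v_l\|^2\le C\|v\|^2$. Hence $\|Q_kv\|\le Cr^k\|v\|$.

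On $F^{\otimes j}\otimes\mathcal F(H)$ we have $Q_k=1^{\otimes j}\otimes Q_{k-j}$, which is zero for $k<j$. By Lemma 1,
$$\|Q_k\eta\|\le Cr^{k-j}\|\eta\|,\qquad\eta\in F^{\otimes j}\otimes\mathcal N_0. \tag{11}$$

Write $w=\sum_jw_j$ with $w_j\in F^{\otimes j}\otimes\mathcal N_0$. The projections onto these summands have norm at most $C$, again by Lemma 1. Since $a(e_i)$ preserves $\mathcal N_0$, the equation $a(e_i)w=0$ becomes
$$(a(e_i)\otimes1)\,w_{j+1}=-q^j(1\otimes a(e_i))\,w_j.$$
Now (3) gives $\|w_{j+1}\|\le Cr^j\|w_j\|$. Hence $\|w_j\|\le C^{j+1}r^{j(j-1)/2}\|w\|$, and $\sum_jr^{-j}\|w_j\|\le C\|w\|$.

The vector $\dot a(e_i)w_j$ lies in the summands $j-1$ and $j$. By (9) and (11),
$$\sum_i\|Q_{k-1}\dot a(e_i)w\|^2\le Cr^{2k}\|w\|^2.$$
Differentiating $a(e_i)\Pi=0$ gives $a(e_i)Q_k\dot\Pi w=-Q_{k-1}\dot a(e_i)w$. For $k\ge1$, estimate (10) now follows from (3) and (4). For $k=0$ it follows from $\Pi\dot\Pi\Pi=0$. ∎

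**Proof of Theorem 8.** (1) From $a(f)=P^{-1}\ell(f)^*P$ we get $\dot a(f)=[a(f),\kappa]$. The operators $c_i=Va(e_i)V^{-1}$ therefore satisfy
$$\dot c_i=\tfrac12V\dot a(e_i)V^{-1}. \tag{12}$$
Take $H=F$, regard $c=(c_i)$ as a column, and put
$$\Lambda_c(x)=c^*(1\otimes x)(cc^*)^{-1}c.$$
The inverse exists by Lemma 1. Transported to the $q$-Fock space, $\Lambda_c^n$ is the map $x\mapsto1^{\otimes n}\otimes x$, so $\|\Lambda_c^n\|\le C$. Equations (9) and (12) become
$$\dot c_i=\tfrac12\sum_{n\ge1}q^{n-1}\Lambda_c^n(c_i).$$

The right hand side is a smooth function on the open set of all pairs $(q,c)$ for which $cc^*$ is invertible and $q\Lambda_c$ has spectral radius less than one. It is bounded along our curve. So the curve is Lipschitz in norm, and the differential equation holds in norm.

If all $c_i$ lie in a unital C\*-subalgebra, so does the right hand side. By local existence and uniqueness of solutions, the set of $q$ for which all $c_i(q)$ lie in a given unital C\*-subalgebra is open. It is also closed. Hence the algebra generated by the $c_i(q)$ is independent of $q$.

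(2) The Fock spaces over finite dimensional subspaces containing $F$ reduce all $\pi_q$ and have dense union. So we may assume $\dim H<\infty$. Superscripts will indicate the underlying space.

With $W=V^HS((V^F)^{-1}\otimes1)$ we have $\pi_q(x)=W(x\otimes1)W^{-1}$. Therefore $\dot\pi_q(x)=[Z,\pi_q(x)]$ with $Z=\dot WW^{-1}$, in the sense of matrix elements between finite tensors. Differentiating the identities $c_i^H=\pi_q(c_i^F)$ and $a^H(e_i)=S(a^F(e_i)\otimes1)S^{-1}$, and using (12), we get
$$[Z,c_i^H]=\dot c_i^H-\pi_q(\dot c_i^F)=\tfrac12V\,[M,a^H(e_i)]\,V^{-1}.$$
The operator $M$ commutes with $a^\dagger(e_i)$, so its adjoint $M^*$ on the $q$-Fock space commutes with $a(e_i)$. The right hand side thus equals $[Y,c_i^H]$, where
$$Y=\tfrac12V(M-M^*)V^{-1}.$$
This operator is skew-adjoint, and $\|Y\|\le C$ by Lemma 9.

Both $\dot\pi_q$ and $[Y,\pi_q(\cdot)]$ are derivations preserving adjoints, and they agree on the generators $c_i^F$. Their matrix elements between finite tensors are continuous in the argument. Hence they are equal, and $\|\dot\pi_q(x)\|\le C\|x\|$. Integration gives the claim.

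(3) As $F$ varies, the images under $\pi_q$ of the unit balls of $\mathcal A_F(0)$ are dense in the unit ball of $\mathcal B_H(q)$. Now apply part (2). ∎

## 5. Dynamics, isomorphisms and noise

We first decide when a quasi-free group action remembers the statistics.

**10 Theorem.** *Let $U$ and $U'$ be unitary representations of a group $G$ on a separable Hilbert space $H$.*

1. *If $U$ is a direct sum of finite dimensional representations, then the actions $g\mapsto\gamma_{U_g}$ on $\mathcal A_H(q)$, $-1<q<1$, are all conjugate.*
2. *Otherwise, suppose that this action on $\mathcal A_H(q)$ is conjugate to the action $g\mapsto\gamma_{U'_g}$ on $\mathcal A_H(p)$. Then $p=q$. If $q\ne0$, then $U$ and $U'$ are unitarily equivalent.*

**Proof.** (1) Replace $G$ by the closure of $U(G)$, which is compact. Choose invariant finite dimensional subspaces $F_1\subset F_2\subset\cdots$ with dense union, and put $\mathcal T_n=\mathcal A_{F_n}(0)$. The operator $V_q$ commutes with the tensor powers of $U$. By Theorem 8, $\mathcal A_H(q)$ is therefore the equivariant inductive limit of the $\mathcal T_n$ under the maps $\pi_q:\mathcal T_n\to\mathcal T_{n+1}$. It suffices to treat $p,q$ so close that $\|\pi_p-\pi_q\|\le1/2$ for all $n$.

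We use the averaging method of [CSSWW]. The Cuntz–Toeplitz algebra $\mathcal T_n$ is nuclear. By [Haa], it has a net of convex combinations $m=\sum_it_i\,x_i^*\otimes x_i$, with $\|x_i\|\le1$, such that $\sum_it_ix_i^*x_i\to1$ and $xm-mx\to0$ in the projective norm for every $x$.

The elements $y=\sum_it_i\pi_p(x_i)^*\pi_q(x_i)$ eventually satisfy $\|y-1\|\le2/3$. Moreover $\pi_p(x)y-y\pi_q(x)\to0$, uniformly for $x$ in compact sets. Averaging $y$ over $G$ preserves both properties. Polar decomposition then gives invariant unitaries $u\in\mathcal T_{n+1}$ with $\operatorname{Ad}(u)\circ\pi_q\to\pi_p$ pointwise.

Put $z_1=1$, and inductively $z_{n+1}=\pi_p(z_n)u$ for such a unitary $u$. The equivariant automorphisms $\operatorname{Ad}(z_n)$ intertwine the two inductive systems up to errors which can be made summable on any prescribed finite sets. Elliott's approximate intertwining [Rør, §2.3] gives an equivariant isomorphism of the limits.

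(2) If all operators in the weak closure of $U(G)$ were isometries, that closure would be a compact group, and $U$ would be as in part (1). So there is a net $(g_\nu)$ with $U_{g_\nu}\to T$ and $U'_{g_\nu}\to T'$ weakly, where $T$ is not an isometry. Put
$$\widetilde H=H\oplus\overline{(1-T^*T)H},\qquad Jf=Tf\oplus(1-T^*T)^{1/2}f.$$
Then $H\subsetneq\widetilde H$, and $H+JH$ is dense in $\widetilde H$. Define $\widetilde H'$ and $J'$ in the same way from $T'$.

The norm of a polynomial in $a(f_1),\dots,a(f_n)$ and their adjoints depends only on the Gram matrix of the $f_i$. The dependence is continuous, as one sees by taking for the $f_i$ the columns of the square root of that matrix. Consequently, for $x_1,\dots,x_n\in\mathcal A_H(q)$, the norm of any \*-polynomial in the $x_i$ and $\gamma_{U_{g_\nu}}(x_i)$ converges to the norm of the same polynomial in the $x_i$ and $\gamma_J(x_i)$. The same holds for $U'$ and $p$.

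A conjugacy $\theta$ therefore extends to an isomorphism $\mathcal A_{\widetilde H}(q)\to\mathcal A_{\widetilde H'}(p)$, which sends $\gamma_J(x)$ to $\gamma_{J'}(\theta(x))$. In particular $\widetilde H'\neq H$, and Theorem 3 applies. It gives $p=q$, and for $q\neq0$ it gives $\theta=\operatorname{Ad}(u)\circ\gamma_W$ with $W$ a unitary of $H$. Equivariance of $\theta$ and the uniqueness of this decomposition yield $WU_g=U'_gW$. ∎

For $U_t=e^{ith}$, the first case occurs exactly when the Hamiltonian $h$ has pure point spectrum. Free particles in a box thus define the same C\*-dynamical system for all $q$. In infinite volume the systems are pairwise different.

**11 Theorem.**

1. *If $H$ is separable, then $\mathcal A_H(q)\cong\mathcal A_H(0)$ for all $-1<q<1$.*
2. *If $H$ is not separable, then the algebras $\mathcal A_H(q)$ are pairwise non-isomorphic, and so are the universal algebras $\mathcal E_H(q)$. For $q\ne0$, the map $U\mapsto\gamma_U$ induces an isomorphism of the unitary group of $H$ onto $\operatorname{Out}\mathcal A_H(q)$.*

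**Proof.** Part (1) is Theorem 10(1) for the trivial group. It can also be deduced from [Kuz] and the Kirchberg–Phillips classification.

For part (2) we pass to separable subalgebras, as is customary in nonseparable classification problems [FK]. Let $\theta:\mathcal A_H(q)\to\mathcal A_H(p)$ be an isomorphism. Every separable subalgebra is contained in the algebra of a separable subspace. Start from a separable infinite dimensional subspace, and enlarge alternately on the two sides, using $\theta$ and $\theta^{-1}$. The closed unions are separable subspaces $H_0,K_0$ with $\theta(\mathcal A_{H_0}(q))=\mathcal A_{K_0}(p)$. They are proper, so Theorem 3 gives the assertions about $\mathcal A_H(q)$.

An isomorphism of the universal algebras preserves the largest proper ideal. It therefore induces an isomorphism $\mathcal A_H(q)\to\mathcal A_H(p)$. ∎

Sufficiently close separable nuclear C\*-algebras are isomorphic [CSSWW]. Choi and Christensen [CC] showed, using approximately finite dimensional algebras, that separability cannot be omitted. The $q$-relations give simple, purely infinite examples, one of which is a Cuntz algebra.

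**12 Corollary.** *For nonseparable $H$, the map $q\mapsto\mathcal B_H(q)$ is a locally Lipschitz path, in the Kadison–Kastler metric, of pairwise non-isomorphic unital, simple, nuclear, purely infinite C\*-algebras.*

**Proof.** Each $\mathcal B_H(q)$ is an inductive limit of Cuntz–Toeplitz algebras, and hence nuclear. The rest follows from Lemma 2(3) and Theorems 8 and 11. ∎

Finally, we regard the $q$-noise as the algebra $\mathcal A_{L^2(\mathbb R_+)}(q)$ together with its filtration by the algebras $\mathcal A_{L^2[0,t]}(q)$. For $q=0$ this is the Cuntz noise of [KS].

**13 Corollary.** *The $q$-noises are pairwise non-isomorphic as filtered C\*-algebras. For $q\ne0$, the automorphisms mapping each algebra of the filtration onto itself are exactly the $\gamma_U$, where $U$ is multiplication by a function of modulus one.*

**Proof.** Apply Theorem 3 for each $t>0$. By uniqueness, the same $U$ and $u$ serve for all $t$. Hence $U$ commutes with the projections onto all $L^2[0,t]$, so it is a multiplication operator. The unitary $u$ is fixed by the conditional expectations onto all $\mathcal A_{L^2[0,t]}(q)$. As $t\to0$, these converge to $\omega(\cdot)1$ pointwise in norm. So $u$ is a scalar. ∎

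Two questions remain open here. For finite dimensional $H$, we do not know whether polar decomposition can replace the transport $V_q$ for all $q$, as Conjecture C requires. For nonseparable $H$, we do not know whether $\mathcal A_H(q)$ can embed into $\mathcal A_H(p)$ when $p\ne q$.
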